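\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{topsep=3pt,itemsep=2pt,parsep=0pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\route}{\operatorname{route}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\score}{\operatorname{score}}
\newcommand{\eps}{\varepsilon}
\title{Capacitated Facility Location with Outliers\\at Nearly Optimal Opening Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that in metric capacitated facility location, the opening cost can be approximated within $1+\eps$ while the service cost is approximated within a constant. Opening costs are arbitrary, capacities are hard and nonuniform, and outliers are allowed. Given a budget $B$ and a fixed $\eps>0$, our deterministic polynomial-time algorithm spends at most $(1+\eps)B$ on facilities and obeys all capacities and the outlier bound. Its service cost is $O(\eps^{-3})$ times the best possible within budget $B$. This yields a Lagrangian multiplier preserving constant-factor approximation, up to a factor $1+\eps$. Comparable guarantees were known only for equal opening costs and no outliers. The main ingredient is a decomposition of the difference between two solutions into exchanges, each routed through a constant number of hubs. The decomposition at most triples the transport cost, and the facilities shared between exchanges carry an arbitrarily small fraction of the opening cost. The result extends to any fixed number of budgets and to universal facility location.
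\end{abstract}

\section{Introduction}\label{sec:intro}
A facility location solution pays to open facilities and pays again to serve clients from them. An ordinary approximation ratio bounds the sum of the two payments. For the uncapacitated problem, a stronger guarantee is available. The algorithm of Jain and Vazirani~\cite{JV01} is \emph{Lagrangian multiplier preserving} (LMP): its solution $S$ satisfies $3c_f(S)+c_s(S)\le3\OPT$, where $c_f$ is the opening cost and $c_s$ is the service cost. Losing nothing on the opening cost is what allows this algorithm to solve problems in which openings are limited, such as $k$-median.

In \emph{capacitated facility location} (CFL), a facility can be opened only once and serves a bounded number of clients. Local search gives a $(5+\eps)$-approximation~\cite{BGG12,BGG18}. Dabas~\cite{Dab26} recently obtained factor $60/11+\eps$ for CFL \emph{with outliers} (CFLO), where a prescribed number of clients may be left unserved. These guarantees allow the algorithm to spend several times as much on facilities as the optimum does. They therefore say little when the money for facilities is fixed in advance.

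We reduce this loss to $1+\eps$, keeping a constant factor on the service cost.

\paragraph{Problem and result.}
An instance has facilities $F$, a set $C$ of $n$ unit-demand clients, and metric distances $c_{vv'}$ on the disjoint union $V=F\cup C$. Distinct elements may be at distance zero. Put $N=|V|$. Facility $i$ has opening cost $f_i\ge0$ and integer capacity $u_i$, which we may truncate to $n$. A solution opens some facilities and assigns some clients to them. It is \emph{feasible} if it obeys the capacities and serves at least $q$ clients, for a given quota $q\ge1$. For a budget $B$, let $\OPT_B$ be the least service cost of a feasible solution whose opening cost is at most $B$.

\begin{theorem}\label{thm:main}
Fix $0<\eps\le1$. There is a deterministic polynomial-time algorithm that, given a CFLO instance and a budget $B$ with $\OPT_B<\infty$, returns a feasible solution $S$ with
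\[
 c_f(S)\le(1+\eps)B,\qquad c_s(S)\le O(\eps^{-3})\,\OPT_B .
\]
\end{theorem}

In other words, capacitated knapsack median with outliers has a constant-factor approximation whose only violation is a factor $1+\eps$ on the budget. To our knowledge, no guarantee with opening factor below two and constant service factor was known for CFL with arbitrary costs and capacities, even without outliers. The same method gives three further results.

\begin{theorem}\label{thm:ext}
For fixed $0<\eps\le1$, the following can be computed deterministically in polynomial time.
\begin{enumerate}[label=(\alph*)]
\item \emph{Lagrangian form.} For some $\beta=O(\eps^{-3})$, a feasible CFLO solution $S$ such that, for every feasible $O$,
\[
 \beta c_f(S)+c_s(S)\le\beta\bigl((1+\eps)c_f(O)+c_s(O)\bigr).
\]
\item \emph{Several budgets.} Given a fixed number $r$ of opening-cost vectors, with budgets that some feasible solution meets, a feasible solution exceeding each budget by a factor at most $1+\eps$. Its service cost is $O_r(\eps^{-3})$ times the optimum under all $r$ budgets.
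\item \emph{Universal facility location.} For $q=n$, a solution as in Theorem~\ref{thm:main} when the cost of facility $i$ is any nondecreasing function $\varphi_i$ of its load with $\varphi_i(0)=0$.
\end{enumerate}
\end{theorem}

Part~(b) includes capacitated $k$-facility location with outliers, using $(1+\eps)k$ facilities. We do not improve the ordinary approximation ratio of CFL, and we do not obtain a constant factor at the exact budget. The running time is $N^{2^{O(\eps^{-2}\log(2/\eps))}}$ times a polynomial in the input length.

\subsection{Budgets and capacity constraints in the literature}
Most work on limited openings with capacities concerns capacitated $k$-median, the case $f_i=1$ and $q=n$. Its natural relaxation has an unbounded gap even with $(2-\eps)k$ facilities. Li passed this barrier, first for uniform capacities~\cite{Li15} and then for nonuniform soft capacities~\cite{Li16}, using stronger relaxations and $(1+\eps)k$ facilities. Dai and Li~\cite{DL26} recently obtained factor $O(\eps^{-5})$ with $(1+\eps)k$ facilities for nonuniform hard capacities, in time polynomial in $N$ and $1/\eps$. Cheng, Mo, and Ding~\cite{CMD26} obtain $O(\log(1/\eps))$ for uniform capacities, and ratios independent of $\eps$ in doubling metrics. With outliers, Dabas, Gupta, and Inamdar~\cite{DGI25} give factor $3+\eps$ in time fixed-parameter tractable in $k$ and the number of outliers.

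Less is known for arbitrary opening costs. Grover et al.~\cite{GGKP} approximate knapsack median with uniform capacities, exceeding the capacities by a factor $2+\eps$ and the budget by the cost of one facility. Byrka et al.~\cite{BFRS15} treat $k$-facility location with uniform capacities and the same capacity violation. Theorems~\ref{thm:main} and~\ref{thm:ext} allow arbitrary capacities and do not violate them.

\subsection{Technical ideas and their relation to prior work}
We start from a constant-factor solution and lower its opening cost by local moves, letting its service cost rise at a controlled rate. The argument has three parts.

\paragraph{Rerouting the exchange forest.}
Since P\'al, Tardos, and Wexler~\cite{PTW01}, analyses of CFL have compared two solutions through a forest that transports load from one to the other. Test moves are obtained by cutting this forest, and a facility that lies in several moves causes a loss proportional to its opening cost. Mahdian and P\'al~\cite{MP03} introduced moves that route all load through one pivot. Our moves have a constant number of pivots, which we call hubs.

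The closest analysis is that of Friggstad and Wu~\cite{FW26} for equal opening costs. They cut the forest at periodic depths, as in Baker's shifting technique~\cite{Bak94}, and divide the children of a high-degree vertex into small groups. We use both ideas. In their setting, a high-degree vertex can be charged to its many children. With arbitrary costs this fails, because the vertex may cost more than all its children together.

Our new step changes the flow inside each group of siblings. The siblings nearest to the parent trade their entire load change with it, and they join the parent's move without adding a hub. The group then balances what remains among its own members. It routes load through the parent's \emph{location} but does not use the parent's \emph{facility}. Only one sibling per group lies in two moves, and sorting the siblings by cost makes that sibling cheap.

\paragraph{Bounding service cost along the descent.}
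A local optimum of opening cost plus scaled service cost does not suffice for our analysis, since the transport between two solutions depends on the current service cost. We follow the whole run instead. Reducing the excess over the budget by a fraction $x$ raises a bound on the service cost by a fraction of about $3x$. Lowering the excess from $O(B)$ to $\eps B$ therefore costs a factor $O(\eps^{-3})$.

\paragraph{Recovering the quota.}
We adopt the plan of Dabas~\cite{Dab26}: penalize rejection, prove an inequality that is signed in the served count, and merge two solutions on opposite sides of the quota. The merge in~\cite{Dab26} keeps every facility of one solution open, which can lose a constant factor in opening cost. Applying our decomposition a second time gives a merge that nearly preserves the average opening cost.

\paragraph{Organization.}
Section~\ref{sec:framework} derives Theorem~\ref{thm:main} from a guarantee for local search. Section~\ref{sec:search} defines the search, and Section~\ref{sec:signed} proves the decomposition and the guarantee. The appendices contain the merge, the parameter choices, the extensions, and the dynamic program that finds a move.

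\section{The approximation framework}\label{sec:framework}
Call $x\in\mathbb R^V$ \emph{balanced} if its entries sum to zero. Let $\|x\|$ be the minimum cost of transporting its positive part to its negative part. Since $c$ is a metric, routing through intermediate points never lowers this cost, and $\|\cdot\|$ is a seminorm.

A \emph{state} is a balanced integer vector $z$ with $z_j\in\{0,1\}$ for clients and $-u_i\le z_i\le0$ for facilities. Client $j$ is served if $z_j=1$, and facility $i$ has load $-z_i$. Write
\[
 s(z)=\sum_{j\in C}z_j,\qquad f(z)=\sum_{i\in F}\varphi_i(-z_i),
\]
where $\varphi_i(0)=0$ and $\varphi_i(\ell)=f_i$ for $\ell>0$. By flow integrality, a state gives a solution serving $s(z)$ clients with opening cost $f(z)$ and service cost $\|z\|$. Conversely, every solution gives a state with the same served count and no larger costs. Dropping clients raises neither cost.

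Throughout, $0<\delta\le1/10$ is an accuracy parameter, and
\[
 M=\lceil2/\delta^2\rceil,\qquad p=M^{M+1}.
\]
Let $B,D>0$, and suppose that some unknown state $z^*$ satisfies
\begin{equation}\label{eq:target}
 s(z^*)=q,\qquad f(z^*)\le B,\qquad\|z^*\|\le D.
\end{equation}
Theorem~1.1 of~\cite{Dab26} gives a deterministic polynomial-time $6$-approximation for minimizing $c_f+c_s$ in CFLO. Apply it with opening costs $f_i/B$ and distances $c/D$. The optimum is at most two, so we obtain a state $z^0$ with
\begin{equation}\label{eq:start}
 s(z^0)\ge q,\qquad f(z^0)\le12B,\qquad\|z^0\|\le12D.
\end{equation}
Local search improves this state as follows.

\begin{theorem}\label{thm:signed}
Assume~\eqref{eq:target} and~\eqref{eq:start}. For every penalty $\lambda\ge0$, the local search of Section~\ref{sec:search}, started at $z^0$, returns in polynomial time a state $z$ with
\begin{equation}\label{eq:signed}
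 (1-\delta)f(z)+\lambda\bigl(q-s(z)\bigr)\le(1+\delta)B,
 \qquad\|z\|\le K\delta^{-3}D,
\end{equation}
where $K$ is an absolute constant. This also holds for arbitrary nondecreasing functions $\varphi_i$ with $\varphi_i(0)=0$.
\end{theorem}

\subsection{Combining two states}
The merge is stated for $r$ cost vectors because Theorem~\ref{thm:ext}(b) needs this. The present section uses $r=1$.

\begin{lemma}\label{lem:merge}
Let $f^1,\ldots,f^r$ be opening-cost vectors with all entries at most $f_{\max}$. Let $x,y$ be states and let $\theta\in[0,1]$ satisfy $(1-\theta)s(x)+\theta s(y)=q$. Put $\bar f^k=(1-\theta)f^k(x)+\theta f^k(y)$. In polynomial time one can find a state $z$ with $s(z)=q$, $\|z\|\le4(\|x\|+\|y\|)$, and
\[
 f^k(z)\le\bar f^k+\delta^2\sum_{l=1}^r\bar f^l+2p(r+1)^2f_{\max}
 \qquad(k=1,\ldots,r).
\]
\end{lemma}

The proof, in Appendix~\ref{app:merge}, decomposes $y-x$ into exchanges and executes all but $r+1$ of them either fully or not at all. Each remaining exchange is rounded separately at its hubs.

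\subsection{Cancelling the penalty}\label{sec:cancel}
Run the search from $z^0$ at the penalties $k\delta B/n$, for $k=0,1,\ldots,\lceil2n/\delta\rceil$. The last penalty exceeds $(1+\delta)B$, so~\eqref{eq:signed} forces the last run to serve at least $q$ clients. If the run at penalty zero serves at least $q$ clients, return it. Its opening cost is at most $(1+\delta)B/(1-\delta)$.

Otherwise two consecutive penalties $\lambda^-<\lambda^+$ give states with $s(z^-)<q\le s(z^+)$. Choose $\theta$ so that $(1-\theta)s(z^-)+\theta s(z^+)=q$, and put
\[
 g=(1-\theta)\bigl(q-s(z^-)\bigr)=\theta\bigl(s(z^+)-q\bigr)\le n.
\]
Averaging~\eqref{eq:signed} for the two runs gives
\[
 (1-\delta)\bigl((1-\theta)f(z^-)+\theta f(z^+)\bigr)
 \le(1+\delta)B+(\lambda^+-\lambda^-)g\le(1+2\delta)B.
\]
Merge $z^-$ and $z^+$ by Lemma~\ref{lem:merge}. For $\delta\le1/10$ we have $(1+\delta^2)(1+2\delta)/(1-\delta)\le1+4\delta$. In both cases we thus obtain a state serving at least $q$ clients with
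\begin{equation}\label{eq:merged}
 f(z)\le(1+4\delta)B+8pf_{\max},\qquad\|z\|\le8K\delta^{-3}D.
\end{equation}

\paragraph{Removing the additive term.}
A solution within budget contains at most $8p/\delta$ facilities costing more than $\delta B/(8p)$. Guessing these facilities reduces the additive term in~\eqref{eq:merged} to $\delta B$. Appendix~\ref{app:algorithm} carries out this guess and the guess of $D$, which completes the proof of Theorem~\ref{thm:main}.

\section{The hub local search}\label{sec:search}
Fix $\lambda$, $B$, and $D$. For a state $z$ define
\[
 E(z)=f(z)+\lambda\bigl(q-s(z)\bigr)-B,\qquad R(z)=\|z\|+D.
\]
The quantity $E(z)$ is the penalized excess over the budget. Under~\eqref{eq:target}, $R(z)$ is an upper bound on $\|z^*-z\|$.

\subsection{Operations and their scores}
An \emph{exchange} is a pair $(m,h)$, where $m$ is a balanced integer vector and $h:V\to V$ takes at most $p$ values, called \emph{hubs}. Each vertex $v$ sends or receives $|m_v|$ units at its hub $h(v)$, and the hubs then settle their net amounts. Accordingly, define
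\[
 (h_*m)_v=\sum_{v':\,h(v')=v}m_{v'},\qquad
 \route(m,h)=\sum_{v\in V}|m_v|\,c_{v,h(v)}+\|h_*m\|.
\]
The triangle inequality gives $\|m\|\le\route(m,h)$. An exchange may open and close any number of facilities, and it may admit and reject any number of clients.

The exchange is \emph{admissible} at $z$ if $z+m$ is a state. In that case put
\[
 \gain(m)=E(z)-E(z+m),\qquad
 \score(m,h)=\gain(m)-\frac{(1-2\delta)E(z)}{3R(z)}\,\route(m,h).
\]
Appendix~\ref{app:search} proves the following by dynamic programming.

\begin{lemma}\label{lem:search}
Using $N^{O(p)}$ arithmetic operations, one can find an admissible exchange with $\route\le4R(z)$ whose score is at least that of every admissible exchange with $\route\le3R(z)$.
\end{lemma}

\subsection{The local-search procedure}
Start with $z=z^0$. As long as
\begin{equation}\label{eq:loop}
 E(z)>\delta\bigl(f(z)+B\bigr),
\end{equation}
compute the exchange $(m,h)$ of Lemma~\ref{lem:search}. If its score is below $\delta E(z)/N$, report failure. Otherwise replace $z$ by $z+m$. Return $z$ once~\eqref{eq:loop} is false.

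The negation of~\eqref{eq:loop} is exactly the first inequality in~\eqref{eq:signed}. Each step lowers $E$ by at least $\delta E/N$. Initially $E\le11B$, and the loop continues only while $E>\delta B$. There are therefore $O((N/\delta)\log(1/\delta))$ steps, whether or not $z^*$ exists.

\section{The signed budget comparison}\label{sec:signed}
To prove Theorem~\ref{thm:signed}, it remains to show that the search never fails and to bound the final service cost. Both facts come from the following decomposition.

\begin{lemma}\label{lem:decomp}
Let $b$ be a balanced integer vector and let $w\ge0$ be weights on $V$. In polynomial time one can find at most $N$ exchanges $(m^P,h^P)$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\sum_Pm^P=b$, and each $m^P_v$ is zero or has the sign of $b_v$;
\item every vertex has a nonzero entry in at most two of the $m^P$, and the set $X$ of vertices with two nonzero entries satisfies $w(X)\le2w(V)/M$;
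\item $\sum_P\route(m^P,h^P)\le3\|b\|$.
\end{enumerate}
\end{lemma}

\subsection{A family of exchanges with few hubs}
This subsection proves Lemma~\ref{lem:decomp}. Take an optimal basic solution of the transportation problem defining $\|b\|$. It is integral, and its support is a forest on $\{v:b_v\ne0\}$. Let $\sigma_v\in\{-1,1\}$ be the sign of $b_v$. Adjacent vertices have opposite signs.

Root each tree. For a nonroot $v$, let $\pi(v)$ be its parent, let $a_v$ be the amount on the edge to its parent, and let $d_v=c_{v,\pi(v)}$. Set $a_v=d_v=0$ at roots. Then
\begin{equation}\label{eq:forest}
 |b_v|=a_v+\sum_{v':\,\pi(v')=v}a_{v'},\qquad\|b\|=\sum_va_vd_v.
\end{equation}

\paragraph{Groups of siblings.}
Choose a residue $\rho$ modulo $M$ such that the vertices of depth congruent to $\rho$ have total weight at most $w(V)/M$. Each nonroot vertex of such a depth forms a \emph{group} by itself.

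For every other family of siblings, sort the siblings by nonincreasing weight. Divide the list into consecutive runs of $M$, where the last run may be shorter. The vertices of the first run are \emph{kept}, and each later run is a \emph{group}. Every nonroot vertex is now either kept or grouped, and every vertex has at most $M$ kept children.

\paragraph{Rerouting within a group.}
For each group $G$, we redistribute the amount $\sum_{v\in G}a_v$ that it trades with its parent. Visit the members in nondecreasing order of $d_v$. Give each member $v$ as much of the remaining amount as possible, up to $|b_v|$, and call its share $t_v$. Since $a_v\le|b_v|$, the whole amount is distributed. At most one member has $0<t_v<|b_v|$.

This greedy rule minimizes $\sum_{v\in G}t_vd_v$ among all such distributions, and $(a_v)_{v\in G}$ is one of them. Hence
\begin{equation}\label{eq:shares}
 \sum_{v\in G}t_v=\sum_{v\in G}a_v,\qquad
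 \sum_{v\in G}t_vd_v\le\sum_{v\in G}a_vd_v.
\end{equation}

\paragraph{Pieces.}
Delete the parent edge of every grouped vertex. The top vertex of each remaining component is a root or is grouped. A \emph{piece} is either the component of a root, or the union of the components whose top vertices form one group. The pieces partition the vertices of the forest, so there are at most $N$ of them.

A component has at most $M$ levels, and each of its vertices has at most $M$ children in it. A piece therefore has at most $M(1+M+\cdots+M^{M-1})\le p$ vertices. A grouped vertex has minimum depth in its piece, so its parent lies in another piece.

For a piece $P$, define
\[
 m^P_v=\begin{cases}
 b_v,&v\in P\text{ is not grouped},\\
 b_v-\sigma_vt_v,&v\in P\text{ is grouped},\\
 \sigma_vt_v,&v\text{ is grouped and }\pi(v)\in P,\\
 0,&\text{otherwise}.
 \end{cases}
\]
Let $h^P(v)=v$ in the first two cases and $h^P(v)=\pi(v)$ in the third. In the last case let $h^P(v)$ be any vertex of $P$. There are at most $p$ hubs. Property~(i) holds because $0\le t_v\le|b_v|$.

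\paragraph{Balance and transport.}
Fix $v\in P$. Its grouped children form a union of groups and have sign $-\sigma_v$. By~\eqref{eq:forest} and~\eqref{eq:shares},
\[
 (h^P_*m^P)_v=\sigma_v\Bigl(a_v-\mathbf1_{v\text{ grouped}}\,t_v
       +\sum_{v'\text{ a kept child of }v}a_{v'}\Bigr).
\]
Send the original flow along the parent edge of every kept vertex of $P$. This settles the amounts at all roots and kept vertices. In particular, it settles the whole piece if $P$ is the component of a root.

If $P$ comes from a group $G$, the amount $\sigma_v(a_v-t_v)$ remains at each $v\in G$. The members of $G$ have a common sign, so these amounts sum to zero by~\eqref{eq:shares}. Route them through the location of the common parent, at cost $\sum_{v\in G}|a_v-t_v|d_v$. In both cases $m^P$ is balanced.

Now sum over all pieces. A kept vertex contributes $a_vd_v$. A group $G$ contributes $\sum_{v\in G}t_vd_v$ to its parent's piece and $\sum_{v\in G}|a_v-t_v|d_v$ to its own piece. By~\eqref{eq:shares}, these total at most
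\[
 \sum_{v\in G}(2t_v+a_v)d_v\le3\sum_{v\in G}a_vd_v.
\]
This proves~(iii).

\paragraph{Shared vertices.}
A vertex has nonzero entries in more than one exchange only if it is grouped and $0<t_v<|b_v|$. It then has exactly two, and each group has at most one such vertex. Those at depths congruent to $\rho$ weigh at most $w(V)/M$ in total.

Every other group is immediately preceded in its sorted list by a run of $M$ siblings. Its shared vertex weighs at most $1/M$ times the weight of that run. Different groups have disjoint preceding runs, so these shared vertices also weigh at most $w(V)/M$ in total. This proves~(ii) and the lemma.\hfill$\square$

\subsection{Summing the gains}
Let $x,y$ be states, and apply Lemma~\ref{lem:decomp} to $b=y-x$ with any weights. By~(i), each $x+m^P$ lies coordinatewise between $x$ and $y$, so it is a state. Put $\Delta_i=\varphi_i(-y_i)-\varphi_i(-x_i)$. We claim that
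\begin{equation}\label{eq:additive}
 \sum_P\bigl(f(x+m^P)-f(x)\bigr)\le f(y)-f(x)+\sum_{i\in X\cap F}|\Delta_i|.
\end{equation}
A facility outside $X$ contributes exactly $\Delta_i$ to the left side. A facility in $X$ contributes two terms, each between $0$ and $\Delta_i$ because $\varphi_i$ is monotone. Their sum is at most $\Delta_i+|\Delta_i|$, which proves the claim.

Now let $z$ satisfy~\eqref{eq:loop}, and write $E=E(z)$ and $R=R(z)$. Take $x=z$ and $y=z^*$, with weight $|\Delta_i|$ on facility $i$ and weight zero on clients. Then $w(V)\le f(z)+B$, and so $w(X)\le\delta^2(f(z)+B)$. The served count is linear, and $E(z^*)\le0$. Thus~\eqref{eq:additive} and~\eqref{eq:loop} give
\[
 \sum_P\gain(m^P)\ge E-E(z^*)-\delta^2\bigl(f(z)+B\bigr)\ge(1-\delta)E.
\]
The error term does not involve $\lambda$. Also,
\[
 \sum_P\route(m^P,h^P)\le3\|z^*-z\|\le3R.
\]
Hence every one of these exchanges has $\route\le3R$, and their scores sum to at least
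\[
 (1-\delta)E-(1-2\delta)E=\delta E.
\]
One of them has score at least $\delta E/N$. By Lemma~\ref{lem:search}, the search does not fail.

\subsection{The service cost along the descent}
Put $\kappa=3/(1-2\delta)$. Consider a step with exchange $(m,h)$ that changes $(E,R)$ to $(E',R')$, and let $\tau=\gain(m)/E>0$. Its score is nonnegative, so $\route(m,h)\le\kappa\tau R$. Since $R'\le R+\route(m,h)$, we have
\[
 E'=(1-\tau)E,\qquad R'\le(1+\kappa\tau)R,\qquad R'\le5R.
\]
If the step is not the last, then $E'>0$ and $\tau<1$. The bound $(1+\kappa\tau)(1-\tau)^\kappa\le e^{\kappa\tau}e^{-\kappa\tau}=1$ then gives
\[
 R'(E')^\kappa\le RE^\kappa.
\]
Initially $R\le13D$ and $E\le11B$. At the start of every step $E>\delta B$, and therefore $R\le13D(11/\delta)^\kappa$. The last step multiplies $R$ by at most five. The returned state thus satisfies
\[
 \|z\|\le65\,(11/\delta)^\kappa D.
\]
For $\delta\le1/10$ we have $\kappa\le3+7.5\delta<4$ and $\delta^{-7.5\delta}\le e^{7.5/e}<16$. This proves Theorem~\ref{thm:signed} with $K=65\cdot16\cdot11^4$.\hfill$\square$

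\appendix
\section{Proof of Lemma~\ref{lem:merge}}\label{app:merge}
The statement is symmetric in $x$ and $y$, so assume $\theta\le1/2$. Give facility $i$ the weight $\sum_lf^l_i$ if it has positive load in exactly one of $x$ and $y$. Give all other vertices weight zero. Then
\[
 \theta\,w(V)\le\sum_l\theta\bigl(f^l(x)+f^l(y)\bigr)\le\sum_l\bar f^l.
\]
Apply Lemma~\ref{lem:decomp} to $y-x$, and define
\[
 e_{P,i}=\mathbf1_{x_i+m^P_i\ne0}-\mathbf1_{x_i\ne0},\qquad
 \gamma^k_P=\sum_{i\in F}f^k_ie_{P,i}=f^k(x+m^P)-f^k(x).
\]
Inequality~\eqref{eq:additive}, applied to $f^k$, gives
\begin{equation}\label{eq:average}
 f^k(x)+\theta\sum_P\gamma^k_P\le\bar f^k+\theta\,w(X)\le\bar f^k+\delta^2\sum_l\bar f^l.
\end{equation}

\paragraph{Choosing exchanges.}
Take a vertex $\xi$ of the polytope given by $0\le\xi_P\le1$ and
\[
 \sum_P\xi_Ps(m^P)=\theta\sum_Ps(m^P),\qquad
 \sum_P\xi_P\gamma^k_P=\theta\sum_P\gamma^k_P\quad(k=1,\ldots,r).
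\]
The polytope contains the constant vector $\theta$. It has $r+1$ equations, so at most $r+1$ entries of $\xi$ are fractional.

\paragraph{Rounding at the hubs.}
We choose a multiplier $\zeta_{P,v}\in[0,1]$ whenever $m^P_v\ne0$, and set all other multipliers to zero. If $\xi_P$ is integral or $v$ is a client, take $\zeta_{P,v}=\xi_P$.

If $\xi_P$ is fractional, partition the facilities with $m^P_i\ne0$ by their hub and by the sign of $m^P_i$. This gives at most $2p$ classes. For each class $I$, take a vertex of the polytope given by $0\le\zeta_{P,i}\le1$ and
\[
 \sum_{i\in I}\zeta_{P,i}m^P_i=\xi_P\sum_{i\in I}m^P_i,\qquad
 \sum_{i\in I}\zeta_{P,i}f^k_ie_{P,i}=\xi_P\sum_{i\in I}f^k_ie_{P,i}\quad(k=1,\ldots,r).
\]
This polytope contains the constant vector $\xi_P$, and its vertices have at most $r+1$ fractional entries. The set $Y$ of facilities with some fractional multiplier therefore has size at most $2p(r+1)^2$.

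Put $\tilde m^P_v=\zeta_{P,v}m^P_v$ and $\tilde z=x+\sum_P\tilde m^P$. By construction $h^P_*\tilde m^P=\xi_Ph^P_*m^P$. Thus $\tilde m^P$ is balanced and $\|\tilde m^P\|\le\route(m^P,h^P)$. The vector $\tilde z$ lies coordinatewise between $x$ and $y$, its client entries sum to $q$, and
\[
 \|\tilde z\|\le\|x\|+3\|y-x\|\le4(\|x\|+\|y\|).
\]

\paragraph{Opening costs.}
We claim that every facility satisfies
\begin{equation}\label{eq:indicator}
 \mathbf1_{\tilde z_i\ne0}-\mathbf1_{x_i\ne0}\le\sum_P\zeta_{P,i}e_{P,i}+\mathbf1_{i\in Y}.
\end{equation}
Suppose first that $x_i=0$, so that all $e_{P,i}$ are nonnegative. If $\tilde z_i\ne0$, then some $P$ has $e_{P,i}=1$ and $\zeta_{P,i}>0$. This multiplier is either one or fractional, so the right side is at least one.

Suppose next that $x_i\ne0$, so that the left side is at most zero. By property~(i) and $y_i\le0$, at most one $P$ has $e_{P,i}=-1$. The right side is negative only if this $P$ exists and $\zeta_{P,i}=1$. In that case $\tilde z_i=0$, and the left side is $-1$. This proves~\eqref{eq:indicator}.

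Multiply~\eqref{eq:indicator} by $f^k_i$ and sum. The facilities with $\tilde z_i\ne0$ have $k$th cost at most
\[
 f^k(x)+\theta\sum_P\gamma^k_P+2p(r+1)^2f_{\max},
\]
which is within the required bound by~\eqref{eq:average}. These facilities support a fractional assignment of total amount $q$ and cost $\|\tilde z\|$ that obeys the capacities and uses each client at most once. An integral minimum-cost flow of value $q$ on them gives the state $z$.\hfill$\square$

\section{The complete algorithm and its running time}\label{app:algorithm}
We prove Theorem~\ref{thm:main}. Set $\delta=\eps/10$ and $\Gamma=8K\delta^{-3}$. Let $O$ attain $\OPT_B$ and serve exactly $q$ clients.

\paragraph{Branches.}
Call a facility \emph{expensive} if $f_i>\delta B/(8p)$. Try every set $G$ of at most $8p/\delta$ expensive facilities whose total cost $f(G)$ is at most $B$. In that branch, make $G$ free, delete the other expensive facilities, and use the budget $B'=B-f(G)$.

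If $B'=0$, record a minimum-cost assignment of $q$ clients to the facilities of modified cost zero, when one exists. If this is the branch that guesses the expensive facilities of $O$, the recorded solution has opening cost at most $B$ and service cost at most $\OPT_B$.

\paragraph{Scales.}
Suppose $B'>0$. Let $c_{\min}$ and $c_{\max}$ be the smallest and largest positive distances, or set both to one if there is none. Try $D=2^kc_{\min}/(2\Gamma)$ for $k=0,1,\ldots$, up to the first value that is at least $nc_{\max}$. For each $D$, run Section~\ref{sec:framework} with budget $B'$.

Discard the attempt if the instance is infeasible, if~\eqref{eq:start} fails, or if a search reports failure. Otherwise record the result. Among the recorded solutions whose original opening cost is at most $(1+\eps)B$, return one of least service cost.

\paragraph{Approximation guarantee.}
Consider the branch that guesses the expensive facilities of $O$. Every scale $D\ge\OPT_B$ satisfies~\eqref{eq:target} with budget $B'$. By~\eqref{eq:merged}, the recorded solution has service cost at most $\Gamma D$ and original opening cost at most
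\[
 f(G)+(1+4\delta)B'+\delta B\le(1+5\delta)B\le(1+\eps)B.
\]
If $\OPT_B>0$, then some scale lies in $[\OPT_B,2\OPT_B]$ and gives service cost at most $2\Gamma\OPT_B$. If $\OPT_B=0$, the smallest scale gives service cost below $c_{\min}$, which must be zero.

\paragraph{Running time.}
There are $N^{O(p/\delta)}$ branches, polynomially many scales, and $O(n/\delta)$ penalties per scale. Each search makes $O((N/\delta)\log(1/\delta))$ calls to Lemma~\ref{lem:search}. States have integer entries of absolute value at most $n$, so all numbers have polynomial encoding length. Since $p=2^{O(\eps^{-2}\log(2/\eps))}$, the running time is as stated in the introduction.\hfill$\square$

\section{Proof of Theorem~\ref{thm:ext}}\label{app:ext}
\paragraph{(a) Lagrangian form.}
Let $\beta$ be the service factor of Theorem~\ref{thm:main} at accuracy $\eps/3$. Run that algorithm with $B=0$, and with a geometric sequence of budgets of ratio $1+\eps/3$ covering the range from the least positive $f_i$ to $\sum_if_i$. For any feasible $O$, one of these budgets lies between $c_f(O)$ and $(1+\eps/3)c_f(O)$. Its output has opening cost at most $(1+\eps/3)^2c_f(O)\le(1+\eps)c_f(O)$ and service cost at most $\beta c_s(O)$. Return the output minimizing $\beta c_f+c_s$.

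\paragraph{(b) Several budgets.}
A zero budget is enforced by deleting facilities, so we may scale every budget to one. Let $O$ be optimal under these budgets, and set $\delta=\eps/(10r)$. Call $i$ expensive if $f^k_i>\delta/(2p(r+1)^2)$ for some $k$. The solution $O$ has at most $2pr(r+1)^2/\delta$ expensive facilities. Guess this set $G$, make it free, and delete the other expensive facilities. Let $B_k=1-f^k(G)$ be the residual budgets. From now on $f^k$ denotes the modified costs.

For each $\alpha\in\{\delta,2\delta,\ldots,\lceil1/\delta\rceil\delta\}^r$, apply Theorem~\ref{thm:main} with accuracy $\delta$, costs $\sum_k\alpha_kf^k$, and budget $\sum_k\alpha_kB_k$. After dropping extra clients, we obtain a state $z^\alpha$ with $s(z^\alpha)=q$ and $\|z^\alpha\|=O(\delta^{-3})c_s(O)$. Every probability vector $\mu$ has a grid point with $\mu_k\le\alpha_k\le\mu_k+\delta$ for all $k$. For that point,
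\[
 \sum_k\mu_kf^k(z^\alpha)\le(1+\delta)\sum_k\alpha_kB_k\le\sum_k\mu_kB_k+3r\delta.
\]
By the minimax theorem, some distribution over the states $z^\alpha$ has expected $k$th cost at most $B_k+3r\delta$ for every $k$. A basic solution of the corresponding linear program uses at most $r+1$ states.

Repeatedly replace two of these states by their merge from Lemma~\ref{lem:merge}, taking $\theta$ from their relative probabilities and adding the probabilities. While all expected costs are at most two, a merge raises each of them by at most $2r\delta^2+\delta\le2\delta$. There are at most $r$ merges, so the $k$th expected cost stays below $B_k+5r\delta\le2$ throughout.

After restoring $G$, each cost of the final state is at most $1+5r\delta\le1+\eps$. Its service cost is at most $8^r\,O(\delta^{-3})c_s(O)$. Over all guesses, return a solution of least service cost among those whose $r$ costs are at most $1+\eps$.

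\paragraph{(c) Universal facility location.}
If $B=0$, limit each facility to its largest load of cost zero and compute a minimum-cost assignment. Otherwise set $\delta=\eps/10$ and try the scales $D$ of Appendix~\ref{app:algorithm}.

Bansal, Garg, and Gupta~\cite{BGG18} give a polynomial-time $(5+\eps)$-approximation for minimizing $c_f+c_s$ when facility costs are nondecreasing functions of the load and all clients are served. Applied to the scaled instance, it supplies~\eqref{eq:start} with $q=n$. Run the search once with $\lambda=2B$. For $D\ge\OPT_B$, Theorem~\ref{thm:signed} forces $s(z)=n$ and gives
\[
 f(z)\le\frac{1+\delta}{1-\delta}B\le(1+\eps)B,\qquad\|z\|\le K\delta^{-3}D.
\]
No merge is needed. Select among the scales as in Appendix~\ref{app:algorithm}.\hfill$\square$

\section{Implementing the search for an exchange}\label{app:search}
We prove Lemma~\ref{lem:search}. Write $R=R(z)$ and $\omega=(1-2\delta)E(z)/(3R)$. The gain is a sum of one term per vertex:
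\[
 \gain_j(m_j)=\lambda m_j\quad(j\in C),\qquad
 \gain_i(m_i)=\varphi_i(-z_i)-\varphi_i(-z_i-m_i)\quad(i\in F).
\]
Try every nonempty set $H\subseteq V$ of at most $p$ hubs. Process the vertices one at a time. For vertex $v$, choose a hub $h(v)\in H$ and an integer $m_v$ that keeps $z_v+m_v$ within its allowed range. Its \emph{rounded charge} is $\lfloor N|m_v|c_{v,h(v)}/R\rfloor$.

The table is indexed by the number of processed vertices, the vector $\nu\in\{-Nn,\ldots,Nn\}^H$ of net amounts at the hubs, and the total rounded charge $\ell\le3N$. An entry stores the maximum of
\[
 \sum_v\bigl(\gain_v(m_v)-\omega|m_v|c_{v,h(v)}\bigr)
\]
over the choices that lead to it. After the last vertex, retain the entries for which $\nu$ is balanced and $\ell R/N+\|\nu\|\le3R$. Subtracting $\omega\|\nu\|$ from such an entry gives the score of the exchange it represents. Return the best one.

Charges are rounded down, so every admissible exchange with $\route\le3R$ leads to a retained entry. This includes the zero exchange. Rounding loses less than $R/N$ per vertex, so the returned exchange has $\route\le4R$. The enumeration, the table, and the transportation problems for $\|\nu\|$ take $N^{O(p)}$ operations in total.\hfill$\square$

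\end{document}
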